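\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\PP{\mathbb P}\def\ee{\mathbf e}\def\sm{\smallsetminus}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\Ker{\operatorname{Ker}}

\begin{document}

\title{Fundamental groups of genus two fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vertical fundamental group of a complex surface with a
singular genus two fibration is abelian, and that the fundamental group of a
singular semistable genus two fibration over $\PP^1$ is either $\Z^2$ or of
order at most~$34$. As a consequence, we answer Korkmaz's question for
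holomorphic Lefschetz fibrations and prove the Shafarevich conjecture for all
surfaces fibered in curves of genus two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The subject of this paper is the fundamental group of a complex projective
surface fibered in curves of genus two. We rely on theta functions, the
topology of Stein manifolds, and the restrictions that a base of genus zero
imposes on the monodromy.

Two questions about these groups have been studied. The first one is due to
M.~Korkmaz \cite[Problem~4]{Ko}: is the fundamental group of a genus two
Lefschetz fibration over the sphere abelian as soon as there is a singular
fiber? (See S.~Knavel~\cite{Kn} for a recent account.) By a theorem of
K.~Chakiris, see \cite[Theorem~5.5]{Sm}, a holomorphic fibration of this kind
without reducible fibers is simply connected. Fibrations of small slope were
studied by G.~Xiao~\cite{X85,X91}. To our knowledge, in general the question
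has remained open even for holomorphic fibrations.

The second question is whether a surface $X$ with a genus two fibration
$X\to B$ satisfies the Shafarevich conjecture, \emph{i.e.}, has a
holomorphically convex universal covering. This was proved by R.~V.~Gurjar and
B.~P.~Purnaprajna~\cite{GP} under restrictions on the singular fibers, see
also~\cite{GPP}, and by R.~V.~Gurjar and S.~Kolte~\cite{GK} when
$b_1(X)>b_1(B)$. For arbitrary surfaces, a counterexample has recently been
announced in~\cite{OAI}.

Both questions concern the image of the fundamental group of a fiber. A curve
of genus two is a divisor in its Jacobian, so that $X$ is a divisor in a
threefold fibered in abelian surfaces. We prove a Lefschetz theorem for this
divisor. The divisor need not be nef, and most of the work is done near the
fibers at which the Jacobian degenerates.

\subsection{Principal results}
A \emph{genus two fibration} is a relatively minimal morphism $f\colon X\to B$
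of a smooth complex projective surface onto a smooth curve whose general
fiber~$F$ is a connected curve of genus two. It is called \emph{singular} if it
has a singular fiber, and \emph{semistable} if all fibers are reduced and
nodal. In particular, holomorphic Lefschetz fibrations are semistable. The
\emph{vertical group} $V_f$ is the image of $\pi_1(F)$ in $\pi_1(X)$. A genus
two fibration has no multiple fibers; hence, see~\cite{X91}, there is an exact
sequence
\begin{equation}\label{eq.exact}
1\to V_f\to\pi_1(X)\to\pi_1(B)\to1.
\end{equation}

\begin{theorem}\label{th.abelian}
The vertical group of a singular genus two fibration $X\to B$ is abelian. In
particular, if $B=\PP^1$, then $\pi_1(X)$ is abelian.
\end{theorem}

\begin{corollary}\label{cor.Sh}
The universal covering of any surface admitting a genus two fibration is
holomorphically convex.
\end{corollary}

Theorem~\ref{th.abelian} is proved in Subsection~\ref{proof.abelian}, and
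Corollary~\ref{cor.Sh} in Subsection~\ref{proof.Sh}. Over a rational base, the
size of the group can be bounded as well.

\begin{theorem}\label{th.34}
Let $X\to\PP^1$ be a singular semistable genus two fibration. Then $\pi_1(X)$
is either $\Z^2$ or an abelian group of order at most~$34$. If none of the
smooth fibers has a simple Jacobian, the bound $34$ can be replaced with~$25$.
\end{theorem}

This theorem is proved in Subsection~\ref{proof.34}. The group $(\Z/5)^2$ does
occur, see Example~\ref{ex.25}; thus, the second bound is sharp. We do not know
whether the first one is. The case of an infinite group is essentially known,
\emph{cf.}~\cite{X85,GK}. For finite groups, the existence of \emph{some} bound
follows from Theorem~\ref{th.abelian} and the uniform boundedness of torsion
over function fields, proved by N.~Looper and J.~W.~Yap~\cite{LY}, see also
Z.~Gao and K.~Gu~\cite{GG}. The point of Theorem~\ref{th.34}, whose proof is
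independent of these papers, is the size of the constant. We do use~\cite{LY}
for fibrations that are not semistable.

\begin{corollary}\label{cor.finite}
Up to isomorphism, only finitely many groups are fundamental groups of surfaces
with a genus two fibration over~$\PP^1$.
\end{corollary}

This corollary is proved in Subsection~\ref{proof.finite}. We emphasize that
Korkmaz's question was asked for all smooth Lefschetz fibrations, and we do not
settle it in this generality. Our results extend to fiber sums having at least
one holomorphic summand, see Subsection~\ref{s.smooth}.

\subsection{Contents of the paper}
Section~\ref{S.periods} collects standard facts on singular fibers and periods.
In Section~\ref{S.Stein}, we embed the fibration, away from finitely many
fibers, in a threefold and show that the complement of the resulting divisor is
Stein. Section~\ref{S.top} describes the topology of this threefold near the
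degenerate fibers and concludes with the proof of Theorem~\ref{th.abelian}. In
Section~\ref{S.order}, we bound the number of nodes in terms of a Seshadri
constant and deduce Theorem~\ref{th.34}. The two corollaries and smooth
fibrations are the subject of Section~\ref{S.appl}.

\section{Genus two fibrations}\label{S.periods}

We fix the notation and recall the behavior of the periods near a singular
fiber. General references are \cite{BHPV}, \cite{BL}, and~\cite{Fay}.

\subsection{Singular fibers}\label{s.fibers}
A tubular neighborhood of a fiber $X_b$ retracts to~$X_b$, and, since $X_b$ is
not multiple, the specialization $\pi_1(F)\to\pi_1(X_b)$ is onto. Hence, $V_f$
is a quotient of $\pi_1(X_b)$. The latter is the free product of the
fundamental groups of the normalized components of~$X_b$ and a free group. Let
$a$ be the sum of the genera of these components, and let $r$ be the rank of
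the free factor.

If $X_b$ is semistable, then $a+r=2$ and $\pi_1(X_b)$ is the quotient of
$\pi_1(F)$ by the vanishing cycles. Since $H_1(X_b)$ is torsion free, the
classes of these cycles span a primitive sublattice of $H:=H_1(F;\Z)$.

\begin{lemma}\label{lem.additive}
If $X_b$ is not semistable, then $\pi_1(X_b)$ is $1$, $\Z$, or~$\Z^2$.
\end{lemma}

\begin{proof}
By Raynaud's theorem \cite[\S9.5]{BLR}, $a$ and $r$ are the abelian and toric
ranks of the special fiber of the N\'eron model of the Jacobian. If $a+r=2$,
the Jacobian has semistable reduction, and hence so does the curve,
see~\cite{DM}. Thus, $a+r\le1$.
\end{proof}

For a singular semistable fibration, denote by $\delta$ and $\delta'$ the total
numbers of, respectively, nonseparating and separating nodes of the fibers, and
let $\lambda:=\deg f_*\omega_{X/B}$. One has $\lambda>0$, since
$12\lambda=\omega_{X/B}^2+\delta+\delta'$ and $\omega_{X/B}^2\ge0$.

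\subsection{Periods}\label{s.periods}
Let $f$ be semistable. A point $b\in B$ is called a \emph{cusp} if $X_b$ has a
nonseparating node, and $B^*$ stands for $B$ with the cusps removed. The
Jacobians of the fibers form a family $J\to B^*$ of principally polarized
abelian surfaces. A local choice of a symplectic basis identifies $J_b$ with
$\C^2/(\Z^2+\tau\Z^2)$, $\tau=\tau(b)$. We use the notation
\[
z=\beta+\tau\alpha\quad(\alpha,\beta\in\R^2),\qquad
Y=\Im\tau,\qquad y=\Im z=Y\alpha,
\]
and abbreviate $\ee(w)=\exp(2\pi iw)$ and $Q[v]=v\cdot Qv$. Riemann's theta
function is
\[
\theta=\sum_{n\in\Z^2}\theta_n,\qquad
\theta_n=\ee\bigl(\tfrac12\tau[n]+n\cdot z\bigr).
\]
The forms $dz_1$, $dz_2$ constitute a frame of $f_*\omega_{X/B}$. The Hodge
metric on $\det f_*\omega_{X/B}$ is given by
$\|dz_1\wedge dz_2\|^2=\det Y$.

At a cusp, choose the basis so that the vanishing classes span the sublattice
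$\Z^r\times0$ of the lattice $\Z^2$ of real periods, $r=1$ or~$2$. Then $dz_1$,
$dz_2$ extend to a frame at the cusp and, in a local parameter~$t$, one has
\begin{equation}\label{eq.tau}
\tau=\frac{\log t}{2\pi i}N+\tau_0(t),\qquad N[v]=\sum_e(c_e\cdot v)^2.
\end{equation}
Here, $\tau_0$ is holomorphic, and $c_e\in\Z^r\times0$ are the vanishing classes
of the nonseparating nodes~$e$. Thus, $N$ is positive definite if $r=2$, and
$N=\operatorname{diag}(N_{11},0)$ if $r=1$. After rescaling~$t$, we can assume
that $Y_0:=\Im\tau_0$ is positive definite on the closed disk $D=\{|t|\le1\}$
and that all fibers over $D^*:=D\sm0$ are smooth. Note that
\[
Y=sN+Y_0,\qquad\text{where}\quad s=-\frac{\log|t|}{2\pi},
\]
and that $Y^{-1}$ has a limit as $t\to0$. Since $N$ is integral, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.CS}
\tfrac12N[n]+v\cdot Nn\ge\tfrac14N[n]\quad
\text{for all $n\in\Z^2$ and $v\in\R^2$ with $N[v]\le\tfrac1{16}$},
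\end{equation}
and both sides vanish if $n\in\Ker N$.

\section{The Stein threefold}\label{S.Stein}

The principal result of this section is Proposition~\ref{prop.Stein}. Only its
topological consequence, Corollary~\ref{cor.AF}, is used in the sequel.

\subsection{Preliminary reductions}\label{s.reduction}
In view of Lemma~\ref{lem.additive}, it suffices to prove
Theorem~\ref{th.abelian} for semistable fibrations. Contracting the
$(-2)$-curves in the fibers does not change the fundamental group, and
\emph{in Sections~\ref{S.Stein} and~\ref{S.top} we denote by $X$ the resulting
stable model}.

If $f'$ is induced from $f$ by a finite base change $B'\to B$, the projection
maps $V_{f'}$ onto~$V_f$. Hence, after a base change, we can assume that
\begin{enumerate}
\item $f$ has a section disjoint from the nodes of the fibers, and
\item at each cusp, all entries of $N$ are even.
\end{enumerate}
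(The matrix $N$ is multiplied by the ramification index.)

\subsection{The threefold $P$}
Over $B^*$, the Abel--Jacobi map defined by the section identifies $X$ with a
divisor $\Theta\subset J$. Locally over the base, $\Theta$ is the translate of
$\{\theta=0\}$ by a holomorphic section. This section is unique, as the
polarization is principal. In all local computations we shift the origin so
that $\Theta=\{\theta=0\}$. The function
$\|\theta\|:=(\det Y)^{1/4}|\theta|\exp(-\pi Y^{-1}[y])$ is well defined on~$J$.

At a cusp, let $P_D$ be the quotient of $\C^2\times D$ by the translations by
$\Z^2+\tau(t)\Z^2$ over $t\ne0$ and by $\Z^2+\tau_0(0)(\Z^2\cap\Ker N)$ over
$t=0$. This is the usual smooth family of semiabelian surfaces. Since $N$ is
even, the series
\[
\theta=\sum_nt^{N[n]/2}\,\ee\bigl(\tfrac12\tau_0[n]+n\cdot z\bigr)
\]
is holomorphic on $\C^2\times D$, and its zeros form a divisor in~$P_D$. Attach
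$P_D$ to $J$ over $D^*$ by the translation taking this divisor to~$\Theta$.
Repeating this at each cusp, we obtain a connected complex threefold $P\to B$
with a closed divisor, still denoted by~$\Theta$. The threefold is not compact
unless there are no cusps.

\begin{proposition}\label{prop.Stein}
The manifold $U:=P\sm\Theta$ is Stein.
\end{proposition}

\begin{proof}
According to R.~Narasimhan~\cite{Nar}, it suffices to find a continuous strictly
plurisubharmonic exhaustion function on~$U$.

Since $\lambda>0$, the bundle $\det f_*\omega_{X/B}$ has a smooth metric
$\|\cdot\|_0$ of positive curvature. Then the local function
$\sigma:=-\frac12\log\|dz_1\wedge dz_2\|_0$ on~$B$ is strictly subharmonic. Put
\[
\varphi_0:=-\log|\theta|+\pi Y^{-1}[y]+\sigma
=-\log\|\theta\|+\tfrac12\log\bigl(\|\cdot\|/\|\cdot\|_0\bigr).
\]
The second expression shows that $\varphi_0$ is well defined on $J\sm\Theta$.
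The function $Y^{-1}[y]=\max_v(2v\cdot y-Y[v])$ is plurisubharmonic, and it is
strictly so in the fibers. Hence, the Levi form of $\varphi_0$ is the
restriction of a K\"ahler form on~$J$. Over a cusp, $\varphi_0$ extends to a
continuous, hence plurisubharmonic, function on~$U$. It is bounded below, since
\[
|\theta|\exp(-\pi Y^{-1}[y])\le\sum_n\exp(-\pi Y[n+\alpha])
\le\sum_n\exp(-\pi Y_0[n+\alpha]).
\]
Clearly, $\varphi_0$ is proper over any compact subset of~$B^*$. We will modify
it near each cusp.

Pick $\eta>0$ so small that $N[v]\le\frac1{16}$ for the four vectors
$v=(\pm\eta,0)$, $(0,\pm\eta)$. Summing over these vectors, let
\[
\rho:=\frac{S}{|\theta|},\qquad
S:=\sum_{n\in\Z^2}\sum_v|\theta_n|\exp\bigl(-2\pi v\cdot(y+Yn)\bigr).
\]
Under $z\mapsto z+\tau n'$, both $S$ and $|\theta|$ are multiplied by the same
factor, the index $n$ being shifted by~$n'$. Thus, $\rho$ is periodic. The
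general term of $S$ is
\[
|t|^{N[n]/2+v\cdot Nn}
\exp\bigl(-\pi Y_0[n]-2\pi v\cdot Y_0n-2\pi(n+v)\cdot y\bigr).
\]
Due to~\eqref{eq.CS}, $S$ is a positive continuous function on $\C^2\times D$,
smooth for $t\ne0$. Therefore, $\rho$ is a continuous map
$P_D\to(0,\infty]$ equal to $\infty$ precisely on~$\Theta$. It has the following
two properties.

First, \emph{$\log\rho+\sigma$ is strictly plurisubharmonic on $P_D\sm\Theta$}.
Indeed, for $t\ne0$, the logarithm of each term of $S$ is pluriharmonic. Write
$S=S'+S''$, where $S'=\sum_v\exp(-2\pi v\cdot y)$ is the part with $n=0$. Both
$\log S'$ and $\log S''$ are plurisubharmonic, and it follows that
\[
i\partial\bar\partial\log S\ge(S'\!/S)\,i\partial\bar\partial\log S'.
\]
Besides, $\log S'$ is a strictly convex function of~$y$. Hence, near any point,
the function $\log\rho+\sigma-c(|z|^2+|t|^2)$ is plurisubharmonic for some
$c>0$: this holds for $t\ne0$ and, by continuity, across $t=0$.

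Second, \emph{each set $\{\rho\le M\}$ is compact}. Indeed, since
$|\theta|\le\sum|\theta_n|$, one has
\[
\rho\ge\min_n\exp\bigl(2\pi\eta\,|y+Yn|_\infty\bigr),
\]
where for $t=0$ the minimum is over $n\in\Z^2\cap\Ker N$ and $Yn$ means $Y_0n$.
Thus, each point of the closed set $\{\rho\le M\}$ has a representative $(z,t)$
in a fixed compact subset of $\C^2\times D$.

Now, the difference $\psi:=\log\rho+\sigma-\varphi_0=\log S-\pi Y^{-1}[y]$ is
smooth on the whole of $J|_{D^*}$, including~$\Theta$. Let $\chi(t)$ be a smooth
function equal to~$1$ for $|t|\le\frac13$ and to~$0$ for $|t|\ge\frac23$, and
put $\varphi:=\varphi_0+\kappa\chi\psi$. The part of $J$ over the annulus
$\frac13\le|t|\le\frac23$ is compact; hence, $\varphi$ is strictly
plurisubharmonic there for a sufficiently small $\kappa\in(0,1)$. Over
$|t|\le\frac13$ one has
\[
\varphi=(1-\kappa)\varphi_0+\kappa(\log\rho+\sigma),
\]
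and this function is strictly plurisubharmonic and has compact sublevel sets.
Making this modification at all cusps, we obtain a desired exhaustion.
\end{proof}

\begin{corollary}\label{cor.AF}
Any compact set $C\subset U$ is contained in a compact set $C'\subset U$ such
that $P\sm C'$ is connected and $\pi_1(P\sm C')\to\pi_1(P)$ is an isomorphism.
\end{corollary}

\begin{proof}
This is the argument of A.~Andreotti and T.~Frankel~\cite{AF}. Take for $C'$ a
large regular sublevel set of a smooth strictly plurisubharmonic Morse
exhaustion of~$U$. It is a union of handles of index at most~$3$. Dually, $P$ is
obtained from the closure of $P\sm C'$ by attaching handles of index at least
$6-3=3$.
\end{proof}

\section{The vertical group}\label{S.top}

We show that the universal covering of~$X$, restricted to $B^*$, extends to the
complement in $P$ of a compact subset of~$U$. In Subsections~\ref{s.K}
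and~\ref{s.local}, we work near one cusp and shrink the disk $D$ whenever
necessary.

\subsection{The compact set $K$}\label{s.K}
The monodromy about the cusp preserves $\alpha$ and replaces $\beta$ with
$\beta-N\alpha$. Hence, forgetting $\beta_1,\dots,\beta_r$, we obtain a fiber
bundle $g\colon J|_{D^*}\to T$ with connected fibers over a real torus~$T$.
Define a subset $\Gamma\subset T$ as follows.
\begin{itemize}
\item[--] If $r=2$, then $T$ has coordinates $\alpha_1,\alpha_2\in\R/\Z$, and
$\Gamma$ is the origin. The inclusion in $T\sm\Gamma$ of the union of the
circles $\{\alpha_1=\frac12\}$ and $\{\alpha_2=\frac12\}$ is a homotopy
equivalence.
\item[--] If $r=1$, then $T$ has coordinates $\alpha_1,\alpha_2,\beta_2$, and
$\Gamma$ is the union of the circles $\{\alpha_1=\alpha_2=0\}$ and
$\{\alpha_1=\beta_2=0\}$. The inclusion in $T\sm\Gamma$ of the union of the
torus $\{\alpha_1=\frac12\}$ and the circle $\{\alpha_2=\beta_2=\frac12\}$ is a
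homotopy equivalence.
\end{itemize}
Thus, the group $\Pi:=\pi_1(T\sm\Gamma)$ is $\Z*\Z$ or $\Z^2*\Z$, respectively.
In both cases it is abstractly isomorphic to the group $\pi_1(X_0)$ of the
fiber over the cusp, see Subsection~\ref{s.fibers}. This group has trivial
center, and it is Hopfian, being finitely generated and residually finite.

Let $K\subset P_D$ be the image of the set of all points
$(\beta+\tau_0(t)\alpha,t)$, where $t\in D$, $\alpha\in[0,1]^2\cap\Ker N$, and
$\beta\in[0,1]^2$ are such that $(\alpha,\beta)$ projects to~$\Gamma$. Then $K$
is compact, and its part over $D^*$ is $g^{-1}(\Gamma)$.

\begin{lemma}\label{lem.disjoint}
If $D$ is small enough, then $K\cap\Theta=\varnothing$, and the image
$g(\Theta|_{D^*})$ is disjoint from a neighborhood of~$\Gamma$.
\end{lemma}

\begin{proof}
One has $|\theta_n(\beta+\tau\alpha)|=
|t|^{N[n]/2+\alpha\cdot Nn}\exp(-\pi Y_0[n]-2\pi\alpha\cdot Y_0n)$. By
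\eqref{eq.CS}, if $\alpha$ is bounded and $N[\alpha]\le\frac1{16}$, then
$\theta(\beta+\tau\alpha)$ converges uniformly, as $t\to0$, to
\[
\sum_{n\in\Z^2\cap\Ker N}
\ee\bigl(\tfrac12\tau_0(0)[n]+n\cdot\tau_0(0)\alpha+n\cdot\beta\bigr).
\]
If $r=2$, this limit equals~$1$. If $r=1$ and $\alpha_1=0$, it is a theta
function of genus one, vanishing only at $\alpha_2=\beta_2=\frac12$. In both
cases, the limit has no zeros over a closed neighborhood of~$\Gamma$. Over
$\Gamma$ itself, it is the value of $\theta$ at the corresponding point of $K$
with $t=0$.
\end{proof}

\subsection{The local groups}\label{s.local}
By Lemma~\ref{lem.disjoint}, the map $g$ takes each fiber $X_t=\Theta_t$,
$t\in D^*$, to $T\sm\Gamma$.

\begin{lemma}\label{lem.iso}
The homomorphism $g_*\colon\pi_1(X_t)\to\Pi$ is the composition of the
specialization $\pi_1(X_t)\to\pi_1(X_0)$ and an isomorphism.
\end{lemma}

\begin{proof}
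We can assume $t$ arbitrarily small. Since $\pi_1(X_0)\cong\Pi$ is Hopfian, it
suffices to show that $g_*$ is onto and kills the vanishing cycles.

Fix a value $\tau=\tau(t)$ and, for $p\in[0,1]$, let $\tau^p$ be the matrix
$\tau$ with the off-diagonal entries multiplied by~$p$. This operation does not
decrease the least eigenvalue of $Y_0$ or~$N$, and it does not change $N$ if
$r=1$. Hence, for $\alpha\in\Ker N$, the convergence in the previous proof is
uniform in~$p$. It follows that, in the coordinates $(\alpha,\beta)$, the theta
divisor $\Theta^p$ of $\tau^p$ projects to $T\sm\Gamma$ for all~$p$. The curves
$\Theta^p$ form a family of stable curves. Each member is a deformation retract
of its neighborhood in the family, and the specialization of the fundamental
group of a nearby member is onto. Therefore, the surjectivity of
$\pi_1(\Theta^p)\to\Pi$ is independent of~$p$. For $p=0$, the matrix is diagonal
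and
\[
\Theta^0=\{\alpha_1=\beta_1=\tfrac12\}\cup\{\alpha_2=\beta_2=\tfrac12\}.
\]
In this case, the surjectivity is clear from the description of $T\sm\Gamma$ in
Subsection~\ref{s.K}.

Near a node of $X_0$, the surface is given by $uu'=t^m$, and the vanishing cycle
is the circle $|u|=|t|^{m/2}$. The restrictions of $dz_j$ to the fibers are
sections of $\omega_{X/B}$; hence, $dz_j=h_j\,du/u$ with $h_j$ holomorphic. The
value of $2\pi i(h_1,h_2)$ at the node is the period vector $c\in\Z^r\times0$ of
the cycle. (One has $c=0$ if the node is separating.) Thus, along the cycle,
\[
z=\text{const}+\frac{\arg u}{2\pi}\,c+o(1)\qquad\text{as $t\to0$}.
\]
The matrix $Y^{-1}$ is bounded and, if $r=1$, so is the second row of~$\tau$.
Hence, the variation along the cycle of each coordinate of $T$ is $o(1)$. By
Lemma~\ref{lem.disjoint}, the image of the cycle stays at a definite distance
from~$\Gamma$; therefore, it is contractible in $T\sm\Gamma$.
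\end{proof}

\begin{lemma}\label{lem.extend}
The homomorphism $\pi_1(X|_{\partial D})\to\pi_1(X|_D)=\pi_1(X_0)$ factors
through $\pi_1(P_D\sm K)$, where $X|_{\partial D}$ is identified with
$\Theta|_{\partial D}$.
\end{lemma}

\begin{proof}
The group $\pi_1(P_D\sm K)$ is the quotient of $\pi_1(J|_{D^*}\sm K)$ by the
meridians of the components of the smooth hypersurface $\{t=0\}\sm K$. Each
meridian is represented by a loop on which $z$ is a fixed generic point and $t$
runs over a small circle. Along this loop, $\alpha=Y^{-1}y$. As the radius tends
to zero, $s\alpha_1$ converges uniformly to $(N^{-1}y)_1$ if $r=2$, and to the
value at $t=0$ of $(Y_{22}y_1-Y_{12}y_2)/(N_{11}Y_{22})$ if $r=1$. For $z$
generic, this limit is not zero. The other coordinates of $T$ converge uniformly
as well. Thus, the image of the loop under $g$ is small and lies on one side of
the subtorus $\{\alpha_1=0\}\supset\Gamma$. Hence, it is contractible in
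$T\sm\Gamma$, and $g_*$ descends to a homomorphism $\pi_1(P_D\sm K)\to\Pi$.

Identify $\Pi$ with $\pi_1(X_0)$ by Lemma~\ref{lem.iso}. We obtain two
homomorphisms $\mu,\mu'\colon\pi_1(X|_{\partial D})\to\Pi$, one induced by the
inclusion in $X|_D$ and the other by~$g$. They agree on the normal subgroup
$\pi_1(X_t)$, which is mapped onto~$\Pi$. Hence, each element
$\mu(\gamma)^{-1}\mu'(\gamma)$ is central in~$\Pi$, and $\mu=\mu'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.abelian}}\label{proof.abelian}
We keep the assumptions of Subsection~\ref{s.reduction}. Let $D_i$ be disjoint
small closed disks about the cusps, let $K_i\subset P_{D_i}$ be the compact sets
as above, and let $B_0$ be the complement of the interiors of the disks.
Consider the set
\[
Z:=\Theta|_{B_0}\cup\bigcup_i(P_{D_i}\sm K_i).
\]
It contains $\Theta$ and is a closed semianalytic subset of the manifold
$P\sm\bigcup K_i$. Hence, it is a retract of an open neighborhood~$O$.

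Let $G:=\pi_1(X)$ and regard the universal covering of $X$ as a principal
$G$-bundle. Restrict it to $X|_{B_0}=\Theta|_{B_0}$. By Lemma~\ref{lem.extend},
its further restriction to $X|_{\partial D_i}$ extends to $P_{D_i}\sm K_i$.
Gluing, we obtain a principal $G$-bundle over~$Z$, and then over~$O$.

The set $C:=P\sm O$ is disjoint from~$\Theta$. It is compact, as a closed subset
of $J|_{B_0}\cup\bigcup K_i$. Let $C'\supset C$ be given by
Corollary~\ref{cor.AF}, so that $\Theta\subset P\sm C'\subset O$. Pick a smooth
fiber $F=\Theta_b$, $b\in B_0$, and a loop $\gamma$ in $F$ representing a
commutator. This loop is contractible in the torus~$J_b$, hence in~$P$, hence in
$P\sm C'$. Therefore, the bundle has trivial monodromy along~$\gamma$. Over~$F$,
the bundle is the restriction of the universal covering of~$X$; thus, $\gamma$
is trivial in~$G$.\qed

\section{The order of the group}\label{S.order}

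In this section, $f$ is a singular semistable fibration and $X$ is smooth again.
A finite quotient of $H$ killing the vanishing classes defines an isogeny onto
the Jacobian. We show that, if the source of this isogeny has a large Seshadri
constant, there are few nonseparating nodes. On the other hand, a base of genus
zero requires many of them.

Playing local estimates against an inequality of Arakelov type is the strategy
of M.~Hindry and J.~Silverman~\cite{HS}, also followed in \cite{LY}. The
comparison of the bundle of theta functions with the jets at the origin goes
back to J.-B.~Bost~\cite{Bo}; see~\cite{Gu} for a use of this bundle over
function fields.

\subsection{Vandermonde determinants}
Fix an integer $\ell\ge1$, and let $R=\ell(\ell+1)/2$ be the dimension of the
space of polynomials of degree less than $\ell$ on~$\R^2$.

\begin{lemma}\label{lem.V}
Let $n_1,\dots,n_R\in\R^2$ be such that no nonzero polynomial of degree less
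than $\ell$ vanishes at all these points. Let $c\ne0$ be a vector with
$c\cdot n_i\in\Z$ for all~$i$. Then
\[
\sum_i(c\cdot n_i)^2\ge\Sigma(\ell):=
\sum_{p\le\ell,\ p\text{ odd}}\frac{p(\ell-p)(\ell-p+1)}2
=\frac{\ell^4}{48}+O(\ell^3).
\]
\end{lemma}

\begin{proof}
Let $d_j$ be the number of points with $|c\cdot n_i|\ge j$, and let
$p=2j-1\le\ell$. The polynomials of degree less than $\ell$ that are divisible by
$\prod_{|i|<j}(c\cdot n-i)$ form a space of dimension $(\ell-p)(\ell-p+1)/2$.
They are determined by their values at those $d_j$ points; hence, this dimension
is at most~$d_j$. It remains to notice that
$\sum_i(c\cdot n_i)^2=\sum_{j\ge1}(2j-1)d_j$.
\end{proof}

\subsection{The basic inequality}
Let $\Lambda\subset H$ be a monodromy invariant sublattice of finite index~$m$
containing all vanishing classes. For $b\in B^*$, it defines an isogeny
$A_b:=\C^2/\Lambda\to J_b$. Let $L_b$ be the pull-back of the principal
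polarization, so that $L_b^2=2m$. Recall that the \emph{Seshadri constant} is
\[
\varepsilon_b:=\inf_C\frac{L_b\cdot C}{\operatorname{mult}_0C},
\]
where $C\subset A_b$ runs over the irreducible curves through the origin. By
Demailly's theorem \cite[Theorem~5.1.17]{La}, for any
$\varepsilon<\varepsilon_b$ and all large~$k$, the sections of $L_b^k$ generate
the jets of order less than $\varepsilon k$ at the origin.

\begin{proposition}\label{prop.16}
For any $b\in B^*$, one has $\varepsilon_b\,\delta\le16\lambda$.
\end{proposition}

\begin{proof}
Let $k$ be even. The $k$-th power of the symmetric theta bundle, trivialized at
the origin, is independent of the choice of a symplectic basis; we take its
pull-back for~$L^k$. Its sections are the entire functions $\Phi$ such that
\[
\Phi(z+\beta+\tau\alpha)=\ee\bigl(-\tfrac k2\tau[\alpha]-k\alpha\cdot z\bigr)
\Phi(z)\quad\text{for all $(\alpha,\beta)\in\Lambda$},
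\]
and its canonical metric is $|\Phi|^2\exp(-2\pi kY^{-1}[y])$.

Let $\Lambda_0=\{\beta\mid(0,\beta)\in\Lambda\}$, let $\Lambda_0^*\subset\R^2$ be
the dual lattice, and let $\Lambda_1$ be the projection of $\Lambda$ to the
$\alpha$-plane. Expanding in Fourier series, one finds a basis of sections
\[
\Phi_\nu=\sum_{n\in\nu}u_n\,\ee\Bigl(\frac{\tau[n]}{2k}+n\cdot z\Bigr),
\qquad\nu\in\Lambda_0^*/k\Lambda_1.
\]
Here, $u_n$ are constants of absolute value~$1$, independent of~$\tau$, such
that $u_{n+k\alpha}=\ee(n\cdot\beta)u_n$ for $(\alpha,\beta)\in\Lambda$. This
basis is orthogonal with respect to the Haar probability measure. Integrating
first in $\beta$ and then in~$\alpha$, one sees that $\|\Phi_\nu\|^2$ equals, up
to a factor independent of $\nu$ and~$\tau$,
\[
\int_{\R^2}\exp(-2\pi kY[\alpha])\,d\alpha=\frac1{2k}(\det Y)^{-1/2}.
\]

Fix $0<\varepsilon<\varepsilon_b$, take $k$ large, and let
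$\ell=\lfloor\varepsilon k\rfloor$. Consider the map sending a section to its
jet of order less than $\ell$ at the origin. Its maximal minors are
\[
\Delta_I=\det\bigl(\partial^\gamma\Phi_\nu(0)\bigr)_{|\gamma|<\ell,\ \nu\in I},
\qquad|I|=R,
\]
and they do not all vanish at~$b$. The bundle of jets has a filtration with the
quotients $\operatorname{Sym}^jf_*\omega_{X/B}$, $j<\ell$. Hence, its determinant
is the $w$-th power of $\det f_*\omega_{X/B}$, where $w=(\ell^3-\ell)/6$. The
squared norm of the $R$-th exterior power of the jet map is a function on~$B^*$,
and locally it is a constant multiple of
\[
(\det Y)^{w+R/2}\sum_I|\Delta_I|^2.
\]
It follows that the subharmonic functions $\log\sum_I|\Delta_I|^2$ are, up to
additive constants, the local weights of a singular metric on the
$\Q$-line bundle $(\det f_*\omega_{X/B})^{w+R/2}$ over~$B^*$.

At a cusp, expand $\Delta_I$ by multilinearity:
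\[
\Delta_I=\sum_{n_1,\dots,n_R}\det\bigl((2\pi in_j)^\gamma\bigr)
\prod_{j=1}^Ru_{n_j}\,\ee\Bigl(\frac{\tau[n_j]}{2k}\Bigr),
\]
where $n_j$ runs over the $j$-th coset in~$I$. One has
$|\ee(\tau[n]/2k)|=|t|^{N[n]/2k}\exp(-\pi Y_0[n]/k)$. Since the vanishing
classes $c_e$ lie in~$\Lambda_0$, all numbers $c_e\cdot n_j$ are integers. By
\eqref{eq.tau} and Lemma~\ref{lem.V}, each nonzero term satisfies
$\sum_jN[n_j]\ge d\,\Sigma(\ell)$, where $d$ is the number of nonseparating nodes
over the cusp. As $Y_0$ is positive definite, we conclude that
$|\Delta_I|=O\bigl(|t|^{d\Sigma(\ell)/2k}\bigr)$.

Thus, the weights extend subharmonically to the cusps. The curvature of the
resulting metric is a positive measure on $B$ of total mass $(w+R/2)\lambda$,
with an atom of mass at least $d\,\Sigma(\ell)/2k$ at each cusp. Therefore,
\[
(w+R/2)\lambda\ge\delta\,\Sigma(\ell)/2k.
\]
Dividing by $k^3$ and letting $k\to\infty$, we get
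$\varepsilon^3\lambda/6\ge\varepsilon^4\delta/96$, \emph{i.e.},
$\varepsilon\delta\le16\lambda$.
\end{proof}

\subsection{Rational base}\label{s.rational}
From now on, assume that $B=\PP^1$. By Theorem~\ref{th.abelian}, one has
$\pi_1(X)=H/\Lambda$, where $\Lambda:=\Ker[H\to H_1(X)]$. This sublattice
contains all vanishing classes, and the monodromy acts trivially on~$H/\Lambda$.
The monodromy group is generated by the local monodromies at the cusps, which
are unipotent. Let $q=\frac12b_1(X)$. Recall that $H^1(X;\Q)$ is the monodromy
invariant part of $H^1(F;\Q)$, see~\cite{De}.

The following inequality is well known, \emph{cf.}~\cite{X85}.

\begin{lemma}\label{lem.Ar}
One has $\delta\ge2\lambda+4-2q$.
\end{lemma}

\begin{proof}
The Euler characteristic of $X$ is $\delta+\delta'-4$, and
$\chi(\mathcal O_X)=\lambda-1$. Hence,
$h^{1,1}(X)=\delta+\delta'-2-2\lambda+2q$. On the other hand, an ample class and
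the components of the fibers span a space of dimension at least $2+\delta'$.
\end{proof}

A primitive sublattice $W\subset H$ of rank~$2$ is called \emph{elliptic} if it
is monodromy invariant and spans an elliptic curve $E_b\subset J_b$ for each
$b\in B^*$. The next proof uses the factorization of the $j$-invariant through a
modular curve, as in D.~Cox and W.~Parry~\cite{CP} and A.~Degtyarev~\cite{Dg}.

\begin{lemma}\label{lem.W}
If the monodromy acts nontrivially on an elliptic sublattice~$W$, then
$W\subset\Lambda$.
\end{lemma}

\begin{proof}
Consider any local monodromy $\mathfrak m$, transported to $F$ along any path,
such that $\mathfrak m|_W\ne1$. The image $(\mathfrak m-1)W$ is generated by a
multiple of a primitive vector $v_{\mathfrak m}\in W$. This vector lies in the
rational span of the vanishing classes of the corresponding fiber. Since their
integral span is primitive, $v_{\mathfrak m}\in\Lambda$. In particular,
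$W/(W\cap\Lambda)$ is cyclic.

If this group is nontrivial, it maps onto $\Z/p$ for some prime~$p$. The kernel
of $W/pW\to\Z/p$ is a monodromy invariant line containing all
vectors~$v_{\mathfrak m}$. It defines a subgroup of order $p$ in~$E_b$, so that
the $j$-invariant of the family $E_b$ factors through a map $\PP^1\to X_0(p)$.
The poles of $j$ are the points with $\mathfrak m|_W\ne1$; hence, this map is not
constant. However, it misses one of the two cusps of $X_0(p)$, the one at which
the subgroup is not generated by the vanishing cycle. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th.34}}\label{proof.34}
Since $q\le2$, Lemma~\ref{lem.Ar} gives $\delta>0$. Hence, the monodromy on $H$
is nontrivial and $q\le1$.

\subsubsection*{The case $q=1$}
The primitive hull $W$ of $\Lambda$ is the kernel of the map of $H$ to the
homology of the Albanese variety of~$X$. It is an elliptic sublattice. One has
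$H_\Q=W_\Q\oplus W_\Q^\perp$, and the monodromy is trivial on the second summand;
hence, it is nontrivial on~$W$. By Lemma~\ref{lem.W}, one has $\Lambda=W$ and
$\pi_1(X)\cong\Z^2$.

\subsubsection*{The case $q=0$, no smooth fiber has a simple Jacobian}
Pass to the universal covering of~$B^*$. There are countably many primitive
sublattices of rank~$2$ in~$H$, and each spans an elliptic curve over an
analytic subset. Hence, one of them, $W$, does so everywhere. The same is true
for the images of $W$ under the monodromy. All these elliptic curves in a fixed
fiber $J_b$ have the same degree, \emph{i.e.}, their classes in the Euclidean
lattice $\bigwedge^2H$ have the same length. Thus, the orbit of $W$ is finite. A
unipotent operator preserves a subspace if one of its positive powers does;
therefore, $W$ is invariant. It follows that both $W$ and $W^\perp$ are
elliptic.

Since $q=0$, the monodromy is nontrivial on both sublattices, and
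Lemma~\ref{lem.W} gives $\Lambda\supset W\oplus W^\perp$. Thus, $\pi_1(X)$ is a
quotient of $H/W^\perp\cong\operatorname{Hom}(W,\Z)$ on which the monodromy acts
trivially. Its dual is a group of invariants in $W\otimes\Q/\Z$, \emph{i.e.}, of
torsion points of an elliptic curve over $\C(\PP^1)$ with nonconstant
$j$-invariant. According to~\cite{CP}, the torsion of such a curve is one of
\[
\Z/n\ (n\le10\text{ or }n=12),\quad\Z/2\oplus\Z/2n\ (n\le4),\quad
\Z/3\oplus\Z/6,\quad(\Z/n)^2\ (n\le5).
\]
Hence, the order of $\pi_1(X)$ is at most~$25$.

\subsubsection*{The case $q=0$, some Jacobian $J_b$ is simple}
Let $m=[H:\Lambda]$. By Lemma~\ref{lem.Ar}, one has $\delta>2\lambda$, and
Proposition~\ref{prop.16} gives $\varepsilon_b<8$. Thus, there is an irreducible
curve $C\subset A_b$ with a point of multiplicity $\mu\ge1$ such that
$L_b\cdot C\le8\mu-1$. Since $A_b$ is simple, the geometric genus of $C$ is at
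least~$2$, and the adjunction formula gives $C^2\ge\mu(\mu-1)+2$. By the Hodge
index theorem,
\[
2m(\mu^2-\mu+2)\le L_b^2\,C^2\le(L_b\cdot C)^2\le(8\mu-1)^2.
\]
If $m\ge35$, this implies $6\mu^2-54\mu+139\le0$, whereas the discriminant
$54^2-24\cdot139$ is negative. Hence, $m\le34$.\qed

\begin{example}\label{ex.25}
Let $E$ be the universal elliptic curve over $X(5)\cong\PP^1$, and let $E'$ be
its pull-back under a M\"obius transformation such that the two curves have no
common singular fibers. Then $E$ and $E'$ are not geometrically isogenous.
Following G.~Frey and E.~Kani~\cite{FK}, divide $E\times E'$ by the graph of an
anti-isometry $E[5]\to E'[5]$. The quotient is the Jacobian of a curve of genus
two over $\C(\PP^1)$. It has semistable reduction, and we obtain a singular
semistable fibration $X\to\PP^1$ with $q=0$.

The two factors define elliptic sublattices $W$, $W^\perp$ with
$H/(W\oplus W^\perp)\cong(\Z/5)^2$, and $\pi_1(X)$ is a quotient of this group by
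Lemma~\ref{lem.W}. At each cusp only one factor degenerates; hence, each
vanishing class lies in $W$ or~$W^\perp$, and
$H^0(\PP^1;R^1f_*\Z/5)\supset(\Z/5)^2$. Since $K_X\cdot F=2$, the map
$H^2(\PP^1;\Z/5)\to H^2(X;\Z/5)$ is injective, and the Leray spectral sequence
gives $H^1(X;\Z/5)=H^0(\PP^1;R^1f_*\Z/5)$. Thus, $\pi_1(X)\cong(\Z/5)^2$.
\end{example}

\section{Further applications}\label{S.appl}

We prove the two corollaries stated in the introduction and explain what
Theorem~\ref{th.abelian} implies for smooth Lefschetz fibrations.

\subsection{Proof of Corollary~\ref{cor.Sh}}\label{proof.Sh}
If $f$ has no singular fibers, it is a holomorphic fiber bundle, as the moduli
space of curves of genus two is affine. Then the universal covering $\tilde X$ is
the product of a disk and the universal covering $\tilde B$ of~$B$.

Let $f$ be singular. It suffices to find a holomorphic map $X\to Q$ to a compact
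manifold with a Stein universal covering $\tilde Q$ such that
$\pi_1(X)\to\pi_1(Q)$ has finite kernel. Indeed, the lift $\tilde X\to\tilde Q$
of such a map is proper. If $B=\PP^1$, the group $\pi_1(X)$ is abelian, and one
can take the Albanese map.

Otherwise, $\tilde B$ is contractible. By~\eqref{eq.exact}, the surface
$X\times_B\tilde B$ has fundamental group~$V_f$, which is a finitely generated
abelian group. Hence,
\[
\operatorname{Hom}(V_f,\Q)=H^0(\tilde B;R^1f_*\Q).
\]
By the local invariant cycle theorem, this is the subspace of $H^1(F;\Q)$ fixed
by all local monodromies and their conjugates. The monodromy representation is
semisimple~\cite{De}, and the subspace in question is a sum of isotypic
components; therefore, it is a subvariation of Hodge structure. It has no local
monodromy and extends to~$B$. Thus, $V_f/\text{torsion}$ is the period lattice of
an abelian scheme $Q\to B$ whose generic fiber is a quotient of the Jacobian.

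The map $x\mapsto[2x-K_F]$ defines a rational map $X\dashrightarrow Q$ over~$B$.
It is regular, as the fibers of $Q$ contain no rational curves. On~$V_f$, it
induces twice the projection to $V_f/\text{torsion}$, and on $\pi_1(B)$ it
induces the identity. Hence, $\pi_1(X)\to\pi_1(Q)$ has finite kernel. Finally,
$\tilde Q$ is a vector bundle over~$\tilde B$, which is a Stein manifold.\qed

\subsection{Proof of Corollary~\ref{cor.finite}}\label{proof.finite}
A fibration over $\PP^1$ without singular fibers is a product, and singular
semistable fibrations are covered by Theorem~\ref{th.34}. In the remaining case,
$G:=\pi_1(X)$ is a quotient of $\Z^2$ by Lemma~\ref{lem.additive}. Since
$b_1(X)$ is even, $G$ is either $\Z^2$ or finite. If $G$ is finite, the Jacobian
of the generic fiber has trivial trace, and $\operatorname{Hom}(G,\Q/\Z)$ embeds
in the monodromy invariant part of $H^1(F;\Q/\Z)$, \emph{i.e.}, in the group of
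rational torsion points of this Jacobian. According to
\cite[Theorem~1.1]{LY}, the orders of the rational torsion points of abelian
surfaces with trivial trace over $\C(\PP^1)$ are bounded by an absolute
constant. As $G$ has two generators, its order is bounded.\qed

\subsection{Smooth Lefschetz fibrations}\label{s.smooth}
Theorem~\ref{th.abelian} can be restated in terms of the vanishing cycles alone,
and in this form it applies to some fibrations that are not holomorphic.

\begin{corollary}
Let $X\to\PP^1$ be a singular semistable genus two fibration, and let
$\mathcal N\subset\pi_1(F)$ be the normal subgroup generated by the vanishing
cycles. Then $\pi_1(F)/\mathcal N$ is abelian. Consequently, any fiber sum,
twisted or not, of $X$ with a smooth genus two Lefschetz fibration over the
sphere has an abelian fundamental group.
\end{corollary}

\begin{proof}
Let $f'\colon X'\to B'$ be a base change of the stable model having a section
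disjoint from the nodes. Its vanishing cycles generate a normal subgroup
$\mathcal N'\subset\mathcal N$. Due to the section, van Kampen's theorem gives
$\pi_1(X')=(\pi_1(F)/\mathcal N')\rtimes\pi_1(B')$. Thus,
$\pi_1(F)/\mathcal N'=V_{f'}$, and this group is abelian by
Theorem~\ref{th.abelian}. The fundamental group of a fiber sum is a quotient of
$\pi_1(F)/\mathcal N$.
\end{proof}

\end{document}
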